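\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,framed}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Exact simulation of first exit times for multidimensional diffusions in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A simulation which follows a diffusion until it leaves a domain has to pay for the whole duration of the path, and this duration is exponentially large when the noise is small. We present an algorithm which generates exactly the exit time and the exit position of a uniformly elliptic diffusion from a smooth bounded domain of $\R^d$. In each fixed dimension, its average cost is polynomial in the size of the coefficients, and in particular in the inverse of the noise intensity. The diffusion matrix may depend on the position, the drift need not be a gradient, and nothing has to be known about its attractors. The stopped process can also be generated at any given time, with a cost bound which does not depend on that time. The main tool is a relative perturbation bound for non-reversible Markov renewal chains, valid over exponentially long times. We also prove that the degree of the polynomial must grow with the dimension.
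\end{abstract}

\section*{Introduction}
The moment when a diffusion leaves a region, and the place where it does so, model the failure of a structure, the firing of a neuron or a chemical reaction. Their joint law is seldom explicit. Euler schemes \cite{GM} and walks on small space-time domains \cite{MT,DH} generate an approximation of it. Building on the rejection method of Beskos and Roberts \cite{BR}, Herrmann and Zucca \cite{HZ1} showed that in dimension one it can be generated without any error. Two difficulties were left.

The first is the dimension, since the method relies on the Lamperti transform and on the drift being a gradient. For the position at a fixed time, Blanchet and Zhang \cite{BZ} removed these restrictions at the price of an infinite average cost. Blanchet, Jin and Liu \cite{BJL} have recently obtained an average cost linear in the time horizon, which is optimal for their class of time-dependent coefficients. These results concern prescribed observation times and not the exit problem.

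The second difficulty is the cost. The general algorithm of \cite{HZ1} and its acceleration \cite{HZ2} move along the path one box at a time, so their cost grows with the mean exit time. For an escape from an attractor under a noise of variance $\varepsilon$, this mean is of order $e^{c/\varepsilon}$ \cite{FW}. Importance sampling and splitting \cite{DSZ,DeanD} address this regime, but they estimate probabilities and require information on the quasipotential. Accelerated dynamics \cite{LLLP} generate exit events under an approximation of local equilibrium.

Our aim is to remove both difficulties together. Consider
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x_0\in D,\qquad \tau=\inf\{t>0:\ X_t\notin D\},
\]
in $\R^d$, and put $a=\sigma\sigma^{\top}$. The dimension $d\ge1$ and a number $\Lambda\ge1$ are fixed. The difficulty of the problem is measured by one parameter $K\ge1$.

\medskip\noindent\textbf{Assumption $(A_K)$.} \emph{We have $a\in C^3(\R^d)$, $b\in C^2(\R^d)$, $\Lambda^{-1}I\le a\le\Lambda I$ and
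\[
\|\nabla^ka\|_\infty\le K^k\quad(k=1,2,3),\qquad \|\nabla^kb\|_\infty\le K^{k+1}\quad(k=0,1,2).
\]
The domain $D\subset[-1,1]^d$ has a $C^3$ boundary. The signed distance $\varrho$ to $\partial D$, positive in $D$, is $C^2$ on $\{|\varrho|<1/K\}$, where $\|\nabla^2\varrho\|\le K$.}
\medskip

We work with exact real numbers, as in \cite{Devroye,HZ1,BJL}. One unit is charged for an arithmetic operation, a comparison, an integer part, a square root, an exponential, a logarithm, a uniform or Gaussian variate, and an evaluation at one point of $a$, $b$, $\varrho$ or of a derivative of order at most two. The algorithm knows $K$ and finitely many constants depending on $(d,\Lambda)$. All preliminary computations are charged.

We prove (Theorems \ref{thm:exact} and \ref{thm:cost}) that \emph{$(\tau,X_\tau)$ can be generated exactly at an average cost at most $CK^{\gamma}$, where $C$ depends only on $(d,\Lambda)$ and $\gamma$ only on $d$}. Under $(A_K)$ the mean of $\tau$ can be as large as $e^{cK}$, and the small noise problem corresponds to $K=O(1/\varepsilon)$. The same bound holds for $(\tau\wedge t_*,X_{\tau\wedge t_*})$, uniformly in the horizon $t_*$ (Theorem \ref{thm:horizon}). No exact algorithm can achieve an exponent smaller than $d$ (Proposition \ref{prop:lower}). To our knowledge, no exact sampler of polynomial cost was available for the metastable exit problem in several dimensions.

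The algorithm has two components.
\begin{enumerate}
\item A method for skipping exponentially many steps of a finite Markov renewal chain whose transition probabilities cannot be computed exactly (Section \ref{sec:chain}). This is the main new ingredient. For known probabilities, such skipping is a matter of linear algebra, see \cite{AB}. Here they are only known up to a polynomially small error. We show that this error has a small \emph{relative} effect on the law of the chain at an exponentially large time, and we then remove it by a rejection step. Relative bounds were known for invariant measures \cite{OC,TVW}.
\item A space-time random walk which has the exit law of the diffusion and from which such a chain can be extracted (Section \ref{sec:walk}). It belongs to the family of walks based on mean value formulas \cite{ENS,DH}, and the chain comes from the splitting technique of \cite{AN,Num}.
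\end{enumerate}
They are assembled in Section \ref{sec:exit}. The lower bound is proved in the Appendix.

\section{Markov renewal chains over very long times}\label{sec:chain}
Let $N\ge2$ be an integer and $S$ a finite set. We consider a chain on $\Z\times S$ which jumps from $(n,i)$ to $(n+k,j)$ with probability $p_{ijk}$, $1\le k\le N$, and is killed with probability $\pi_i=1-\sum_{j,k}p_{ijk}$. Starting from $(0,i)$, let $u_n(i,j)$ be the probability of visiting $(n,j)$, and $\beta_i(n)$ the probability of visiting some time at least $n$. We set $u_n=0$ for $n<0$. A triple $(i,j,k)$ is an \emph{edge}, and it is \emph{heavy} if $p_{ijk}\ge1/N$. We assume:
\begin{itemize}
\item[(H1)] $|S|\le N$. The heavy edges form a strongly connected graph on $S$. Each $i$ has two heavy loops $(i,i,k)$ and $(i,i,k+1)$. Moreover $\max_i\pi_i\ge1/N$.
\item[(H2)] Weights $w_{ijk}\in[0,1]$ are given such that, for each edge, $w_{ijk}\le u_l(i,j)$ for some $l\in[k,N]$.
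\end{itemize}
The weights measure the error that can be tolerated on each edge. Until Section \ref{subsec:algo}, $C$ and the constants in $N^{O(1)}$ are absolute.

We shall use the substochastic matrix $P$ on $S\times\{0,\dots,N-1\}$ which sends $(i,0)$ to $(j,k-1)$ with probability $p_{ijk}$, and $(j,r)$ to $(j,r-1)$ if $r\ge1$. Its size is at most $N^2$, and $u_n(i,j)=P^n((i,0),(j,0))$.

\subsection{Regularity in time}
Let us say that an integer $T$ is \emph{reachable} if $\max_x\beta_x(T)\ge1/(8N)$.

\begin{lemma}\label{lem:lower}
There is $M=N^{O(1)}$ such that every reachable $T\ge1$ satisfies $\log T\le M$ and $u_n(i,j)\ge e^{-M}$ for all $i,j$ and $6N^2\le n\le T$.
\end{lemma}
\begin{proof}
From any state the chain is killed within $N$ moves with probability at least $N^{-N}$. Hence $\beta_x(T)\le(1-N^{-N})^{\lfloor T/N^2\rfloor}$, which bounds $\log T$.

Put $n_0=2N^2$. One can go from $i$ to $j$ along heavy edges in a time at most $N^2$, and every integer at least $N^2$ is a sum of durations of the two heavy loops at $j$. So $u_n(i,j)\ge N^{-3n_0}$ for $n_0\le n\le3n_0$. For $n\ge3n_0$, go from $i$ to $(n_0,x)$ and wait for the first visit at a time at least $n-2n_0$. The remaining time then lies in $[n_0,3n_0]$. This gives $u_n(i,j)\ge N^{-6n_0}\beta_x(n)$.
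\end{proof}

The next lemma is a crude form of the bound of Dmitriev and Dynkin \cite{DD}.

\begin{lemma}\label{lem:spec}
The spectrum of $P$ lies in the convex set $\Omega=\{z:\ |1-z|\le\Gamma(1-|z|)\}$, where $\Gamma=20N^4$.
\end{lemma}
\begin{proof}
Let $Pf=zf$ with $f\ne0$ and $z=|z|e^{\mathrm i\phi}$, $0<|\phi|\le\pi$, $z\neq 0$; the other cases are trivial. Put $m=N^2+1$.

Suppose first that $|\phi|\le\pi/m$. Normalize $f$ so that $\max|f|=1=f(y_0)$ for some $y_0$. Let $Y$ be the chain with matrix $P$ started at $y_0$, with $f(Y_t)=0$ after killing. The $m$ points $e^{\mathrm i\phi t}$, $t=r\lceil\pi/(m|\phi|)\rceil$, $0\le r<m$, are at mutual distances at least $2/m$. One of them is therefore at distance at least $1/m$ from all the values of $f$. For this one, $t\le2\pi/|\phi|$ and
\[
t(1-|z|)\ge1-|z|^t=\E\big[1-\mathrm{Re}(e^{-\mathrm i\phi t}f(Y_t))\big]\ge\tfrac12\E|e^{\mathrm i\phi t}-f(Y_t)|^2\ge\frac1{2m^2}.
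\]
Thus $|1-z|\le1-|z|+|\phi|\le(1+4\pi m^2)(1-|z|)\le\Gamma(1-|z|)$.

If $|\phi|>\pi/m$, then $|1-z|\ge N^{-2}$. We have $f(i,0)=\sum_{j,k}p_{ijk}z^{-k}f(j,0)$. Choose $i$ maximizing $|f(i,0)|$ and isolate a mass $1/N$ from each of the two heavy loops. This yields
\[
|z|^N\le1-\frac{2-|1+z|}N\le1-\frac{|1-z|^2}{4N}.
\]
Hence $1-|z|\ge|1-z|^2/(4N^2)\ge|1-z|/(4N^4)$.
\end{proof}

We deduce a Harnack inequality in time. A one-sided inequality of this kind, for continuous time chains, is the steepest increase property of phase-type densities \cite{Yao}.

\begin{prop}\label{prop:harnack}
There is $A=N^{O(1)}$ such that, for every reachable $T\ge A$ and all $i,j$,
\begin{equation}\label{eq:harnack}
|u_{n+1}(i,j)-u_n(i,j)|\le\frac An\,u_n(i,j),\qquad A\le n\le8NT.
\end{equation}
\end{prop}
\begin{proof}
Fix $j$ and an integer $t$ with $6N^2\le t\le T/2$. Put $J=t/(2\Gamma)$.

\emph{Step 1. Polynomial approximation.} For integers $q\ge1$ and $0\le s\le J$, let
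\[
F(z)=z^{t+s}-\sum_{k<q}\binom sk z^t(z-1)^k=z^t\sum_{k\ge q}\binom sk(z-1)^k.
\]
If $z$ is within $1/t$ of $\Omega$, then $|z|^t\le e^{2-t|1-z|/\Gamma}$, and the last sum is at most $2^{-q}e^{2s|1-z|}$ in modulus. So $|F(z)|\le8\cdot2^{-q}$. Let $z_0,z_1,\dots$ be the eigenvalues of $P$, with multiplicities. By the Cayley--Hamilton theorem and Newton's formula,
\[
F(P)=\sum_rF[z_0,\dots,z_r]\prod_{l<r}(P-z_l),
\]
with at most $N^2$ terms. Since $\Omega$ is convex, the divided difference is bounded by $\max_\Omega|F^{(r)}|/r!$, which is at most $8t^r2^{-q}$ by Cauchy's inequality. Therefore $\|F(P)\|_{\infty\to\infty}\le8N^2(2t)^{N^2}2^{-q}$. As $\log t\le M$, some $q=N^{O(1)}$ makes this smaller than $e^{-M}/(4t)$. We obtain polynomials $g_i$, $i\in S$, of degree less than $q$, with
\begin{equation}\label{eq:poly}
|u_{t+s}(i,j)-g_i(s)|\le\frac{e^{-M}}{4t}\le\frac{u_{t+s}(i,j)}{4t},\qquad s\in[0,J]\cap\Z.
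\end{equation}

\emph{Step 2. One good window.} The $g_i$ have at most $Nq$ complex roots altogether. Some open subinterval of $[0,J]$, of length $J/(Nq+1)$, contains the real part of none of them. On its middle third, $|g_i'/g_i|\le A'/t$ for all $i$, where $A'=6\Gamma q(Nq+1)$. If $t$ exceeds a suitable $N^{O(1)}$, then $A'/t\le1$ and this third contains $N+1$ consecutive integers. By \eqref{eq:poly}, there are $N$ consecutive values of $n\le2t$ such that
\begin{equation}\label{eq:window}
|u_{n+1}(i,j)-u_n(i,j)|\le\frac{3A'}t\,u_n(i,j)\quad\text{for all }i.
\end{equation}

\emph{Step 3. Propagation.} For $n\ge1$, both $u_n(\cdot,j)$ and its increments satisfy the recursion $v_n(i)=\sum_{i',k}p_{ii'k}v_{n-k}(i')$, whose coefficients are nonnegative. So \eqref{eq:window} extends to all $n\ge2t$. Choosing $t=\lfloor\min(n,T)/2\rfloor$ gives \eqref{eq:harnack}.
\end{proof}

\subsection{Inequalities related to the perturbation series}
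We regard $u$, and any array $B=(B_{ijk})$ indexed by the edges, as sequences of $S\times S$ matrices indexed by nonnegative times. Their convolution is denoted by $*$. An array $B$ is \emph{balanced} if $|B_{ijk}|\le w_{ijk}$ and $\sum_{j,k}B_{ijk}=0$ for every $i$. Put $\alpha=4A$ and $n_1=\lceil\alpha N\rceil$.

\begin{thm}\label{thm:pert}
There is $A_1=N^{O(1)}$ with the following property. Let $T\ge n_1$ be reachable and let $B^1,\dots,B^r$ be balanced. Then, for all $x,y\in S$,
\[
\big|(u*B^1*u*\dots*B^r*u)_n(x,y)\big|\le A_1^r\,u_n(x,y),\qquad n_1\le n\le4T.
\]
\end{thm}
The trivial bound has a factor $n$ for each $B^l$, and $n$ may be exponential in $N$. The gain comes from a compensation: where the chain returns often, the function $u$ varies little along an edge.

\begin{proof}
Fix $y$ and write $v_t(i)=u_t(i,y)$. The Markov property gives $u_m(x,i)v_t(i)\le v_{m+t}(x)$. For an edge $(i,j,k)$, put $w=w_{ijk}$ and $\Delta_t=w|v_{t-k}(j)-v_t(i)|$, and let $l$ be given by (H2). The first two steps prove that
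\begin{equation}\label{eq:key}
\sum_{t=0}^nu_{n-t}(x,i)\,\Delta_t\le N^{O(1)}\sum_{m=0}^Nv_{n+m}(x),\qquad0\le n\le8NT.
\end{equation}
Since $wv_{t-k}(j)\le v_{t+l-k}(i)$, each term on the left is at most $v_{n+l-k}(x)+v_n(x)$. This settles the terms with $t\le\alpha N$. For $\alpha N<t\le8NT$, Proposition \ref{prop:harnack} gives, at every state,
\begin{equation}\label{eq:log}
|\log v_{t'}-\log v_t|\le\frac{\alpha|t'-t|}t\qquad\text{if }|t'-t|\le t/\alpha,\ t'\le8NT.
\end{equation}

\emph{Step 1. The variation along an edge.} Start the chain at $(0,i)$, and let $\xi\in[1,\infty]$ be the time of its first return to the state $i$. Put $\chi_t=\E[\min(1,\alpha\xi/t)]$, so that $\chi_t\ge\alpha/t$. We claim that
\begin{equation}\label{eq:edge}
\Delta_t\le CN\,v_t(i)\,\chi_t,\qquad\alpha N<t\le8NT.
\end{equation}
If $j=i$, this follows from \eqref{eq:log}. Let $j\ne i$, and let $F_m$ be the event that $(m,j)$ is visited and $\xi>m$. Decomposing at the last visit to $i$ gives $u_l(i,j)\le\sum_{m\le l}\P(F_m)$. So $\P(F_m)\ge w/N$ for some $m\le N$. By \eqref{eq:log},
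\[
w|v_{t-k}(j)-v_{t-m}(j)|\le C\,\frac{\alpha N}t\,w\,v_{t-l}(j)\le CN\chi_t\,v_t(i).
\]
It remains to compare $v_{t-m}(j)$ with $v_t(i)$. Define $Z=v_{t-\xi}(i)$ if $\xi\le t$, and let $Z$ be the indicator of a visit to $(t,y)$ otherwise. By the strong Markov property, $\E Z=v_t(i)$ and $\E[Z\mid F_m]=v_{t-m}(j)$. Hence
\[
\frac wN\,|v_{t-m}(j)-v_t(i)|\le\E|Z-v_t(i)|=2\,\E\big[(v_t(i)-Z)_+\big]\le2v_t(i)\chi_t.
\]
The last inequality uses \eqref{eq:log} when $\xi\le t/\alpha$, and $Z\ge0$ otherwise. This proves \eqref{eq:edge}.

\emph{Step 2. Summation over time.} Cover the integers of $(\alpha N,n]$ by at most $1+2\alpha\log n=N^{O(1)}$ blocks $I=[t_1,t_1+\ell]\cap(\alpha N,n]$, where $t_1>\alpha N$ is an integer and $\ell=t_1/\alpha$. On a block, $v_t(i)/v_{t_1}(i)\in[1/3,3]$ and $\chi_t\le\chi_{t_1}=\E[\xi\wedge\ell]/\ell$.

Starting from $(0,i)$, let $\nu$ be the number of visits to $i$ during $[0,\ell]$. The first $\nu$ return durations, each truncated at $\ell$, add up to at most $2\ell$. Wald's identity gives $\E\nu\le2/\chi_{t_1}$. Now start from $(0,x)$, and let $G$ be the event that $(n-t,i)$ is visited for some $t\in I$. The strong Markov property at the first such visit yields
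\[
\sum_{t\in I}u_{n-t}(x,i)\le\frac{2\P(G)}{\chi_{t_1}},\qquad \P(G)\,v_{t_1}(i)\le3v_n(x).
\]
Therefore $\sum_{t\in I}u_{n-t}(x,i)v_t(i)\chi_t\le18\,v_n(x)$. Together with \eqref{eq:edge}, this proves \eqref{eq:key}.

\emph{Step 3. Iteration.} If $B$ is balanced, we may subtract $u_t(i,y)\sum_{j,k}B_{ijk}=0$ to get
\[
|(B*u)_t(i,y)|\le W_t(i,y):=\sum_{j,k}w_{ijk}\,|u_{t-k}(j,y)-u_t(i,y)|.
\]
Write $(\mathcal Tu)_n=u_n+\dots+u_{n+N}$. Summing \eqref{eq:key} over the edges gives $u*W\le A_2\mathcal Tu$ entrywise up to time $8NT$, with $A_2=N^{O(1)}$. For a nonnegative sequence $W'$ we have $(\mathcal Tu)*W'\le\mathcal T(u*W')$. By induction, $(u*W^{*r})_n\le A_2^r(\mathcal T^ru)_n$ whenever $n+rN\le8NT$.

The convolution in the statement vanishes if $r>n$. If $r\le n\le4T$, the condition $n+rN\le8NT$ holds. Finally, for $n\ge n_1$, \eqref{eq:harnack} gives
\[
(\mathcal T^ru)_n\le(N+1)^r(1+A/n)^{rN}u_n\le(3N+3)^ru_n.\qedhere
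\]
\end{proof}

\subsection{Algorithm and efficiency}\label{subsec:algo}
We now suppose that each move of the chain, including the killing, carries a random \emph{mark}, whose joint law with the move depends only on the current state. In the application the mark is a piece of path. The access to the chain is the following.
\begin{itemize}
\item[(H3)] The numbers $\pi_i$ are known. A marked move from $i$ can be generated at average cost $N^{O(1)}$, both unconditionally and conditionally on killing. For each $\eta\in(0,1)$ one can generate, at average cost $(N/\eta)^{O(1)}$, a random array $\tilde p$ such that $\E\tilde p=p$ and $(\tilde p-p)/\eta$ is almost surely balanced.
\end{itemize}
In cost estimates, $O(1)$ may now depend on the exponents in (H3).

Fix $\eta=1/(100(A_1+N^3n_1))$. Draw one array $\hat p$ from (H3); everything below is conditional on it. Let $\hat P$ and $\hat u$ be built from $\hat p$ by the same algebraic formulas as $P$ and $u$. For any two arrays,
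\begin{equation}\label{eq:dyson}
\hat u=\sum_{r\ge0}u*\big((\hat p-p)*u\big)^{*r},\qquad u=\sum_{r\ge0}\hat u*\big((p-\hat p)*\hat u\big)^{*r},
\end{equation}
these sums being finite at each time. The second series is evaluated without bias by drawing one of its terms at random, as in \cite{RG}.

\begin{framed}
\centerline{VISIT COIN\quad{\scriptsize VISIT\_COIN$(x,y,n)$}}
\medskip\noindent
\textbf{Step 1.} Generate $r\ge1$ with probability $2^{-r}$. Generate independent arrays $\tilde p^1,\dots,\tilde p^r$ from (H3), and set $B^l=\tilde p^l-\hat p$.\\[3pt]
\textbf{Step 2.} Compute $Y=\hat u_n(x,y)+2^r(\hat u*B^1*\hat u*\dots*B^r*\hat u)_n(x,y)$.\\[3pt]
\textbf{Outcome:} $1$ with probability $Y/(2\hat u_n(x,y))$, and $0$ otherwise.
\end{framed}

\begin{prop}\label{prop:coin}
Let $T\ge n_1$ be reachable and $n_1\le n\le4T$. Then $|\hat u_n-u_n|\le u_n/99$ entrywise. The procedure {\scriptsize VISIT\_COIN} is well defined, returns $1$ with probability $u_n(x,y)/(2\hat u_n(x,y))$, and has average cost $N^{O(1)}$.
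\end{prop}
\begin{proof}
The first claim follows from \eqref{eq:dyson} and Theorem \ref{thm:pert}. In Step 2, expand each of the $r+1$ factors $\hat u$ by \eqref{eq:dyson}. As $B^l/(2\eta)$ is balanced, Theorem \ref{thm:pert} gives
\[
|Y-\hat u_n(x,y)|\le2^r\,50^{-r}\,(100/99)^{r+1}u_n(x,y)\le u_n(x,y)/20.
\]
So $0\le Y\le2\hat u_n(x,y)$ almost surely. By independence and \eqref{eq:dyson}, $\E Y=u_n(x,y)$.

Consider the block matrix with $r+1$ diagonal blocks $\hat P$, and with superdiagonal blocks $\tilde P^l-\hat P$, where $\tilde P^l$ is built from $\tilde p^l$. The convolution in Step 2 is an entry of the upper right block of its $n$-th power. Repeated squaring computes it in $(rN)^{O(1)}\log n$ operations, and $\log n=N^{O(1)}$ by Lemma \ref{lem:lower}.
\end{proof}

Start the chain at $(0,x)$. Given a horizon $T'\ge0$, the \emph{last move} is the first move which kills the chain or lands at a time larger than $T'$. It is recorded together with its mark and its starting point $(n,i)$.

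\begin{prop}\label{prop:last}
Under {\rm(H1)--(H3)}, one can compute an integer $T$ with $\beta_x(T)\le1/2$ and then, for any integer $0\le T'\le T$, generate exactly the last move for the horizon $T'$. The average cost is $N^{O(1)}$.
\end{prop}
\begin{proof}
\emph{Step 1. The horizon.} Let $V(t)=\sum_{t\le n<t+N}\sum_ju_n(x,j)$, so that $\beta_x(t)\le V(t)\le N\beta_x(t)$. Define $\hat V$ in the same way from $\hat u$. Let $T$ be the first of $n_1,2n_1,4n_1,\dots$ for which $\hat V(T)\le1/4$.

Every $t$ examined satisfies $|\hat V(t)-V(t)|\le\max(1/8,V(t)/99)$. For $t=n_1$ this follows from $\|\hat P-P\|_{\infty\to\infty}\le N^2\eta$ and the choice of $\eta$. If it holds at $t$ and $\hat V(t)>1/4$, then $V(t)\ge1/8$, so $t$ is reachable and Proposition \ref{prop:coin} gives the bound at $2t$. Consequently $\beta_x(T)\le3/8$, and either $T=n_1$ or $T/2$ is reachable. By Lemma \ref{lem:lower} there are $N^{O(1)}$ doublings.

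\emph{Step 2. The last move.} If $T'\le n_1$, we run the chain move by move. Otherwise Proposition \ref{prop:coin} applies on $[n_1,T']$. For $n$ in this interval, put $\varpi(n,i)=2\hat u_n(x,i)\pi_i$ if $n\le T'-N$, and $\varpi(n,i)=2\hat u_n(x,i)$ otherwise. Let $Z$ be the sum of these weights. Since $\sum_{n,i}u_n(x,i)\pi_i\le1$ and $\sum_iu_n(x,i)\le1$, we have $Z\le3(N+1)$.

\begin{framed}
\centerline{LAST MOVE\quad{\scriptsize LAST\_MOVE$(x,T')$}}
\medskip\noindent
\textbf{Step 1.} With probability $Z/(1+Z)$ go to Step 2. Otherwise run the chain until it is killed or reaches a time at least $n_1$. In the first case return the killing move; in the second case repeat Step 1.\\[3pt]
\textbf{Step 2.} Generate $(n,i)$ with probability $\varpi(n,i)/Z$. If {\scriptsize VISIT\_COIN$(x,i,n)$} is $0$, go to Step 1.\\[3pt]
\textbf{Step 3.} If $n\le T'-N$, generate a move from $(n,i)$ conditioned on killing, and return it. Otherwise generate an unconditioned move from $(n,i)$. Return it if it kills or lands beyond $T'$; if not, go to Step 1.\\[3pt]
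\textbf{Outcome:} a marked move and its starting point.
\end{framed}

We may require $T'\ge n_1+N$ here, by running the chain move by move for the smaller horizons as well. A last move starting before $n_1$ is then necessarily a killing, and so is one starting at a time $n\le T'-N$. On the event that it starts at $(n,i)$, the law of the last move is $u_n(x,i)$ times the law of one move from $(n,i)$, restricted to the moves which kill or land beyond $T'$. One trial of the algorithm returns exactly this measure divided by $1+Z$: through Step 1 for $n<n_1$, and through Steps 2 and 3 for $n\ge n_1$. So the outcome has the required law, and the average number of trials is $1+Z$.

The sums $\sum_{n<m}\hat P^n$ are computed with $O(\log m)$ matrix products by doubling. Hence $Z$ is computed, and $(n,i)$ is drawn by bisection, in $N^{O(1)}$ operations. Wald's identity concludes the proof.
\end{proof}

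\section{A random walk with the exit law of the diffusion}\label{sec:walk}
We use three parameters depending only on $(d,\Lambda)$. They are chosen in this order: $R$ large, $h$ small with $1/h\in4\Z$, and $\lambda$ small. From now on, $C$ and the constants in $O(\cdot)$ may depend on $d$, $\Lambda$ and $R$, and also on $h$ and $\lambda$ once Lemma \ref{lem:split} has been proved.

Put $L=K/\lambda$ and replace $X_t$ by $LX_{t/L^2}$, keeping the same notation. Then $D\subset[-L,L]^d$. The drift and all the derivatives of $a$ and $b$ listed in $(A_K)$ are bounded by $\lambda$, and $\|\nabla^2\varrho\|\le\lambda$ on $\{|\varrho|<1/\lambda\}$. The law of $X$ depends only on $a$ and $b$, so we take for $\sigma$ the Cholesky factor of $a$. The generator is denoted by $\mathcal L$.

For a point of space or space-time, $[\,\cdot\,]$ denotes rounding each coordinate down to a multiple of $h$. Let
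\[
\cS=\{i\in h\Z^d:\ \varrho(i)\ge2R\sqrt\Lambda+\sqrt d+1\}.
\]
A point $x\in D$, or $y=(t,x)$, is \emph{inner} if $[x]\in\cS$. Inner points satisfy $\varrho(x)>2R\sqrt\Lambda$. The other points of $D$ satisfy $\varrho(x)\le C$.

\subsection{Distribution of one step}
Fix a deadline $t_*\in(0,\infty]$ and a point $y=(t,x)$ with $t<t_*$ and $x\in D$. Put $\ell=1$ if $x$ is inner, and $\ell=\varrho(x)/|\sigma(x)^\top\nabla\varrho(x)|$ otherwise. We use the coordinates $(s,z)$ given by
\[
t'=t+\ell^2s,\qquad x'=x+\ell\sigma(x)z.
\]
The domain becomes $D_x$. The adjoint of $\ell^2\mathcal L$ becomes $\mathcal L^*=\frac12\bar a:\nabla^2+\bar b\cdot\nabla+\bar c$, where $\bar a(z)=I+O(\lambda|z|)$ and $\bar b,\bar c=O(\lambda)$. Let
\[
H(s,z)=(2\pi s)^{-d/2}e^{-|z|^2/2s},\qquad\kappa=e^{-R^2/2},\qquad\Phi(u)=u\,(1-\kappa/u)_+^3.
\]
For $s\le2$ and $R$ large, $\Phi(H)$ is supported in $\{|z|\le2R\}$. Moreover
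\begin{equation}\label{eq:mass}
0\le\int\big(H-\Phi(H)\big)\,dz\le3\int\sqrt{\kappa H}\,dz=3\sqrt\kappa\,(8\pi s)^{d/4}.
\end{equation}
Let $\omega=1$ on $[0,1]$ and $\omega(s)=1-3(s-1)^2+2(s-1)^3$ on $[1,2]$. Fix a nondecreasing piecewise polynomial $C^2$ function $\psi$, with $\psi(r)=r$ on $[0,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$. Set
\[
\begin{array}{lll}
\Psi=1,&\Theta(s)=4\sqrt\lambda\,s^{1/4}&\text{if $x$ is inner},\\[3pt]
\Psi(z)=\psi(\varrho(x')/\varrho(x)),\quad&\Theta(s)=4\sqrt\lambda\,s^{1/4}+4\|\psi''\|_\infty s\quad&\text{otherwise}.
\end{array}
\]
Finally define, with $\mathbf n$ the inward normal of $D_x$,
\[
g=\omega e^{-\Theta}\,\Phi(H)\,\Psi,\qquad f=(\mathcal L^*-\partial_s)g,\qquad f_\partial=\tfrac12\,\bar a\nabla g\cdot\mathbf n.
\]
Put $s_*=\min(2,(t_*-t)/\ell^2)$. The \emph{step from $y$} is the measure $\mu(y,\cdot)$ with density $f$ on $(0,s_*)\times D_x$, density $f_\partial$ on $(0,s_*)\times\partial D_x$, and density $g$ on $\{s_*\}\times D_x$. The last part vanishes if $s_*=2$. All three densities are explicit in terms of the permitted evaluations.

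\begin{lemma}\label{lem:step}
For $R$ large and $\lambda$ small, the following hold.
\begin{itemize}
\item[(i)] $f\ge-\omega'e^{-\Theta}\Phi(H)\Psi\ge0$ and $f_\partial\ge0$.
\item[(ii)] If $U$ is $C^{1,2}$ up to the boundary and $(\partial_t+\mathcal L)U=0$, then $U(y)=\int U\,d\mu(y,\cdot)$. In particular $\mu(y,\cdot)$ is a probability measure.
\item[(iii)] $f\le Cs^{-3/4}H(4s,z)$, and $\mu(y,\cdot)$ can be sampled at average cost at most $C$.
\item[(iv)] With probability at least some $c_3>0$, the step ends on $\partial D$ or at time $t_*$, or else $x$ is inner and the step lasts at least $1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $\mathcal A=\mathcal L^*-\partial_s$, $G=\Phi(H)$, $v=\kappa/H$ and $\xi=|z|/\sqrt s$. On $\{v<1\}$,
\[
G=H(1-v)^3,\qquad H\Phi'(H)=H(1-v)^2(1+2v),\qquad H^2\Phi''(H)=6Hv^2(1-v).
\]
Since $H$ solves the heat equation,
\[
\mathcal AG=\Phi'(H)\Big(\tfrac12(\bar a-I):\nabla^2H+\bar b\cdot\nabla H\Big)+\bar cG+\tfrac12\Phi''(H)\,\bar a\nabla H\cdot\nabla H.
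\]
On the support of $G$ we have $\xi^2\le R^2+d\log_+(1/s)$. The large bracket is thus at most $C\lambda(1+\xi^3)s^{-1/2}H\le C\lambda s^{-3/4}H$ in modulus. If $v\le\frac12$, then $H\Phi'(H)\le4G$. If $v>\frac12$, then $\xi\ge1$ for $R$ large. The last term is then at least $\frac38H(1-v)/s$, and it dominates the first one for $\lambda$ small. In both cases
\[
\mathcal AG\ge-C\lambda s^{-3/4}G.
\]
Now let $x$ be non-inner and put $r(z)=\varrho(x')/\varrho(x)$. By the choice of $\ell$, there is a unit vector $\mathbf e$ such that $r=1+\mathbf e\cdot z+O(\lambda)$, $\nabla r=\mathbf e+O(\lambda)$ and $\nabla^2r=O(\lambda)$ on $\{|z|\le2R\}$. Where $r\le\frac12$ we therefore have $-\bar az\cdot\nabla r\ge\frac13$. Since $\nabla H=-Hz/s$ and $H\Phi'(H)\ge G$, it follows that $\bar a\nabla G\cdot\nabla\Psi\ge\psi'(r)G/6$. Hence, for $\lambda$ small,
\[
\mathcal A(G\Psi)-\Psi\mathcal AG=\bar a\nabla G\cdot\nabla\Psi+G\big(\tfrac12\bar a:\nabla^2\Psi+\bar b\cdot\nabla\Psi\big)\ge-|\psi''(r)|\,G.
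\]
The right-hand side is at least $-4\|\psi''\|_\infty G\Psi$, because $\psi''=0$ where $\psi<\frac14$. For both kinds of points we obtain $\mathcal A(G\Psi)\ge-\Theta'G\Psi$, which is the bound on $f$. Finally $f_\partial\ge0$, since $g\ge0$ and $g$ vanishes on $\partial D_x$.

(ii) Green's formula gives
\[
\frac d{ds}\int_{D_x}gU\,dz=-\int_{D_x}fU\,dz-\int_{\partial D_x}f_\partial\,U\,dS.
\]
By \eqref{eq:mass}, $g(s,z)\,dz$ tends to the Dirac mass at $0$ as $s\to0$. It suffices to integrate over $(0,s_*)$.

(iii) The terms of $f$ are bounded by $Cs^{-3/4}H\le Cs^{-3/4}H(4s,z)$, with two exceptions. The term containing $\Phi''$ is at most $C\sqrt H\,\xi^2/s\le Cs^{d/4-1}H(4s,z)$. The terms containing derivatives of $\Psi$ live where $|z|\ge\frac13$ and $H>\kappa$; there $s\ge1/C$, they are bounded, and $H(4s,z)\ge1/C$. For the same reason $f_\partial$ is bounded, and clearly $g\le H$.

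So $\mu(y,\cdot)$ has an explicit envelope of bounded mass, and rejection applies. To propose a boundary point, draw $x''$ uniformly in a cube of side $C\ell$ centred at $x$, keep it if $0<\varrho(x'')<\varrho(x)$, and project it to $x''-\varrho\nabla\varrho(x'')$. By the coarea formula, the weight $\det(I-\varrho\nabla^2\varrho)(x'')\in[\frac12,2]$ turns this proposal into a known multiple of surface measure on the relevant part of $\partial D$.

(iv) Let $x$ be non-inner and $s_*\ge1$. Then $f_\partial\ge1/C$ on $[\frac12,1]\times(\partial D_x\cap\{|z|\le2\})$, a set of measure at least $1/C$. In the other cases put $s_1=\min(1,s_*)$. As in (ii), the mass of $\{s\ge s_1\}$ is $\int g(s_1,z)\,dz$. This is at least $1/C$ by \eqref{eq:mass}, since $\Psi=1$ on a half of the ball $\{|z|\le2R\}$.
\end{proof}

\begin{prop}\label{prop:walk}
Let $y_0=(0,x_0)$ and let $y_{n+1}$ have law $\mu(y_n,\cdot)$, until the walk reaches $\partial D$ or the time $t_*$. It stops after finitely many steps, at a point distributed as $(\tau\wedge t_*,X_{\tau\wedge t_*})$.
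\end{prop}
\begin{proof}
If $t_*<\infty$, termination follows from (iv). If $t_*=\infty$, (i) shows that a step from an inner point increases the first space coordinate by at least $1$ with probability at least $1/C$. Together with (iv), this gives a positive probability of stopping within $CL$ steps, uniformly in the starting point.

Let $\varphi\in C_c^\infty(\R\times\R^d)$ vanish near the corner $\{t_*\}\times\partial D$. The backward equation $(\partial_t+\mathcal L)U=0$, with boundary and terminal data $\varphi$, has a solution which is $C^{1,2}$ up to the boundary: the coefficients are H\"older, the boundary is $C^3$, and the compatibility conditions hold \cite[Theorem IV.5.2]{LSU}. If $t_*=\infty$, we take $U=0$ at times beyond the support of $\varphi$. By It\^o's formula and by (ii), $U$ is a bounded martingale along both processes. So $\varphi$ has the same mean $U(y_0)$ under both terminal laws. The walk does not charge the corner, hence the laws coincide.
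\end{proof}

\subsection{Regeneration}
In the rest of this section $t_*=\infty$. Put $\delta=e^{-R^2/5}$ and $R_1=\lceil2R\sqrt\Lambda\rceil+1$.

\begin{lemma}\label{lem:split}
There is $c_2\in(0,3^{-d}]$, independent of $R$, $h$ and $\lambda$, with the following property. For $R$ large, $h$ small and $\lambda$ small, there are explicit, uniformly Lipschitz probability densities $\nu_c$, $c=(t_c,i)\in h\Z\times\cS$, which depend on $t_c$ only by translation, such that:
\begin{itemize}
\item[(i)] $\nu_c$ is supported in $[t_c+1,t_c+2]\times\overline B(i,2R\sqrt\Lambda)$;
\item[(ii)] $(1-\delta)\nu_c\ge c_2$ on $(t_c+[\frac54,\frac74])\times(i+[-2,2]^d)$;
\item[(iii)] for inner $y$, $\mu(y,\cdot)=(1-\delta)\nu_{[y]}+\delta Q(y,\cdot)$, where $Q(y,\cdot)$ is a probability measure.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f_0=-\omega'\Phi(H)$, extended by zero. It is Lipschitz with compact support. By \eqref{eq:mass}, $\int f_0\ge1-\delta/2$ for $R$ large. On $[\frac54,\frac74]\times\{|z|\le2\sqrt{d\Lambda}\}$ we have $f_0\ge c'$, with $c'>0$ independent of large $R$. Choose $c''\in(0,c'/2]$ such that $Z_0=\int(f_0-c'')_+\ge1-\delta$, and set
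\[
\nu_c(t',x')=\frac{\big(f_0(t'-t_c,\sigma(i)^{-1}(x'-i))-c''\big)_+}{Z_0\det\sigma(i)}.
\]
Then (i) and (ii) hold. By Lemma \ref{lem:step}(i), the density of $\mu(y,\cdot)$ is at least $e^{-\Theta}f_0(t'-t,\sigma(x)^{-1}(x'-x))/\det\sigma(x)$. Replacing $y$ by $[y]$ and $e^{-\Theta}$ by $1$ changes this function uniformly by $O(h+\sqrt\lambda)$. For $h$ and $\lambda$ small, this is absorbed by $c''$.
\end{proof}

Both $\nu_c$ and $Q(y,\cdot)$ can be sampled by rejection at bounded average cost. Since $\delta$ decays like $e^{-R^2/5}$ whereas $R_1$ is linear in $R$, we may also require
\begin{equation}\label{eq:delta}
\delta\le c_1^{4R_1},\qquad\text{where }c_1=2^{-d-1}c_2.
\end{equation}

At each inner point $y$ of the walk, toss a coin with success probability $1-\delta$. On failure, move according to $Q(y,\cdot)$. On success, we say that a \emph{regeneration} occurs at $c=[y]$, and we move according to $\nu_c$. The law of the walk is unchanged, and its future after a regeneration depends only on $c$.

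A \emph{cycle} is the part of the walk which follows a regeneration at $c=(t_c,i)$, up to the next regeneration or the first non-inner point. To generate it, draw $\theta\ge1$ with probability $(1-\delta)\delta^{\theta-1}$. Then make one step with $\nu_c$ and $\theta-1$ steps with $Q$, stopping early at a non-inner point.

A \emph{short move} from $(t_c,i)$ is a displacement to a lattice point $(t_c+kh,j)$ with $|j-i|_\infty\le1$ and $kh\in[\frac54,\frac74)$. By Lemma \ref{lem:split}(ii), the event that $\theta=1$ and that the step lands in the corresponding cell has probability at least $c_2h^{d+1}$. We call $c_2h^{d+1}$ the \emph{weight} of the short move. The weights of all short moves from a point add up to at most $1/2$.

\begin{lemma}\label{lem:mimic}
Let $i,j\in h\Z^d$ with $|j-i|_\infty\le\theta R_1$, where $\theta\ge1$ is an integer. Consider the sequences of $4\theta R_1$ short moves from $i$ to $j$ which stay within sup-distance $\theta R_1+1$ of $i$. The sum, over these sequences, of the product of the weights is at least $h^d\delta^\theta$.
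\end{lemma}
\begin{proof}
Cut the segment $[i,j]$ into $4\theta R_1$ equal parts. Let each intermediate state be any lattice point within sup-distance $\frac14$ of the corresponding division point. With the choice of the duration, this leaves at least $(2h)^{-d-1}$ possibilities for each move but the last, of total weight at least $c_1$. The last move has total weight at least $c_1h^d$. We conclude by \eqref{eq:delta}.
\end{proof}

Let $\theta_i$ be the largest $\theta\ge1$ such that all lattice points within sup-distance $\theta R_1+1$ of $i$ belong to $\cS$, and $\theta_i=0$ if there is none. We declare a cycle from $i$ to be \emph{regular} in the following cases.
\begin{itemize}
\item If $\theta_i\ge1$: when $\theta\le\theta_i$. All the points of the cycle are then inner.
\item If $\theta_i=0$: when $\theta=1$, the step $y'$ realizes a short move to some $j\in\cS$, and an additional coin of probability $c_2/((1-\delta)\nu_c(y'))$ succeeds. Each such short move then has probability exactly $c_2h^{d+1}$.
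\end{itemize}
The probability $\pi_i$ of an irregular cycle is explicit. It equals $\delta^{\theta_i}$ in the first case, and lies in $[\frac12,1]$ in the second.

\begin{prop}\label{prop:irreg}
The average number of irregular cycles of the whole walk is at most $CL^{d+1}$.
\end{prop}
\begin{proof}
Some lattice point $j\notin\cS$ lies within sup-distance $(\theta_i+2)R_1$ of $i$. After a regeneration at $i$, let the walk follow one of the sequences of Lemma \ref{lem:mimic} from $i$ to $j$, until it meets a non-inner point. By Lemma \ref{lem:step}(iv), it reaches $\partial D$ within $CL$ steps with probability at least $c_3h^d\delta^{\theta_i+2}$. The average number of regenerations at $i$ is thus at most $CL\delta^{-\theta_i}$. Multiply by $\pi_i\le\delta^{\theta_i}$ and sum over $\cS$, which has at most $CL^d$ points.
\end{proof}

\subsection{The chain of regular cycles}
Join two points of $\cS$ when their sup-distance is at most $1$, and let $S$ be a connected component. Regular cycles from $S$ end in $S$. Let $p_{ijk}$ be the probability that a cycle from $(t_c,i)$ is regular and ends with a regeneration at $(t_c+kh,j)$. This defines a chain as in Section \ref{sec:chain}. It is killed at the first irregular cycle, and each move is marked by the cycle itself.

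\begin{prop}\label{prop:hyp}
This chain satisfies {\rm(H1)--(H3)} with $N=\lceil CL^d\rceil$. The cost of $\tilde p$ is $(N/\eta)^{O(d^2)}$.
\end{prop}
\begin{proof}
\emph{Step 1. (H1) and (H2).} For $C$ large, all durations are at most $N$, and short moves within $S$ are heavy edges. A point of $S$ with maximal first coordinate has $\theta_i=0$, hence $\pi_i\ge\frac12$. This gives (H1).

For $1\le\theta\le\theta_i$, let $q^\theta_{ijk}$ be the probability that a cycle with this prescribed value of $\theta$ ends along $(i,j,k)$. It vanishes unless
\begin{equation}\label{eq:range}
|j-i|_\infty\le\theta R_1,\qquad1\le k\le2\theta/h.
\end{equation}
If $\theta_i\ge1$, then $p_{ijk}=\sum_{\theta\le\theta_i}(1-\delta)\delta^{\theta-1}q^\theta_{ijk}$. Set $w_{ijk}=h^d\delta^\theta/N$, where $\theta\le\theta_i$ is the least value satisfying \eqref{eq:range}. If there is none, $p_{ijk}$ is known exactly and we set $w_{ijk}=0$. The sequences of Lemma \ref{lem:mimic} stay in $S$, and their durations lie in $[k,N]$. So $\sum_{l=k}^Nu_l(i,j)\ge h^d\delta^\theta$, which gives (H2).

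\emph{Step 2. Deterministic approximation of $q^\theta$.} Let $0<\gamma\le\gamma_1/2\le1/4$, with $h/\gamma$ an integer, and write $\bar y$ for the rounding of $y$ down to the grid of mesh $\gamma$. Denote the density of $Q$ by $Q(y,y')$. It has bounded range. By Lemma \ref{lem:step}(iii), it gives mass at most $C\gamma_1^{1/4}$ to $\{t'-t\le2\gamma_1\}$. On $\{t'-t\ge\gamma_1/2\}$ it is Lipschitz in $(y,y')$ as long as $y$ stays in one cell, with constant $C\gamma_1^{-O(d)}$. Indeed $\Phi''$, $\omega'$, $\nu_c$, $\sigma$ and the coefficients of $\mathcal L^*$ are Lipschitz, and the derivatives of $H$ involved are $O(s^{-d/2-2})$. Hence
\[
\sup_y\int\big|Q(y,y')-Q(\bar y,\bar y')\mathbf 1_{\{\bar t'-\bar t>\gamma_1\}}\big|\,dy'\le C\big(\gamma_1^{1/4}+\gamma\gamma_1^{-O(d)}\big)=:\epsilon.
\]
The same bound holds for $\nu_c$. Replacing the $\theta$ kernels by their piecewise constant versions changes $q^\theta_{ijk}$ by at most $(1+\epsilon)^\theta-1$. The result is computed by multiplying matrices of size at most $(CL/\gamma)^{d+1}$. As $\theta\le CL$, for any $\eta'\in(0,1)$ we obtain a number $\hat q$ with $|\hat q-q^\theta_{ijk}|\le\eta'/4$ in $(N/\eta')^{O(d^2)}$ operations.

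\emph{Step 3. Removing the bias.} A coin of probability $q=q^\theta_{ijk}$ is obtained by running $\theta$ steps. We use the linear Bernoulli factory of Huber \cite{Huber}. Given $m>1$, $\zeta\in(0,1)$ and a coin whose probability $q$ satisfies $mq\le1-\zeta$, it produces a coin of probability $mq$, using on average at most $9.5\,m/\zeta$ tosses and a proportional number of operations. For $m\le1$, thinning does the same.

Put $q_+=\hat q+\eta'/2$, so that $q_+-q\in[\eta'/4,3\eta'/4]$. Multiply the coin by $1/q_+$, take the complement, and multiply by $q_+/\eta'$. This gives a coin $I$ of probability $(q_+-q)/\eta'$, for $O(\eta'^{-3})$ tosses on average. The variable $\tilde q=q_+-\eta'I$ has mean $q$, and $|\tilde q-q|\le\eta'$ surely.

Insert these variables in the formula for $p_{ijk}$, for all triples satisfying \eqref{eq:range}. The result is unbiased, with error at most $CN\eta'w_{ijk}$. For each $i$ with $\theta_i\ge1$, restore the known row sum $1-\pi_i$ by correcting one short loop at $i$, whose tolerance is $w=h^d\delta/N$. The correction has mean zero and is at most $CN^2\eta'$ in modulus. With $\eta'=\eta/(CN^3)$ we obtain the array required in (H3).

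Finally, a cycle conditioned to be irregular is generated by conditioning $\theta$ to exceed $\theta_i$ if $\theta_i\ge1$, and by rejection if $\theta_i=0$. Its average cost is at most $CL$.
\end{proof}

\section{First exit time for multidimensional diffusions}\label{sec:exit}
\subsection{The algorithm (FDET)}
The algorithm runs the walk of Section \ref{sec:walk}. At each regeneration, it uses Section \ref{sec:chain} to jump directly to the last of a long series of cycles.

\begin{framed}
\centerline{FAST DIFFUSION EXIT TIME (FDET)}
\medskip\noindent
\textbf{Step 0: Initialization.} Rescale by $L=K/\lambda$. Compute $\cS$, its components, and the numbers $\theta_i$, $\pi_i$. Set $y=(0,x_0)$ in the rescaled variables.\\[3pt]
\textbf{Step 1.} If $y$ lies on $\partial D$, stop. If $y$ is not inner, replace it by a draw from $\mu(y,\cdot)$ and repeat Step 1.\\[3pt]
\textbf{Step 2.} With probability $\delta$, replace $y$ by a draw from $Q(y,\cdot)$ and go to Step 1. Otherwise go to Step 3.\\[3pt]
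\textbf{Step 3.} Let $(t_c,i)=[y]$. For the chain of regular cycles started at $i$, draw $\hat p$, compute $T$ and generate the last move for the horizon $T$ (Proposition \ref{prop:last}). This gives a point $(n,i')$ and a cycle. Let this cycle start from $(t_c+nh,i')$, and replace $y$ by its final point.\\[3pt]
\textbf{Step 4.} If the cycle ends with a regeneration, go to Step 3. Otherwise go to Step 1.\\[3pt]
\textbf{Outcome:} $(t/L^2,x/L)$, where $y=(t,x)$, and the total cost $\mathcal N_{\rm tot}$.
\end{framed}

\begin{thm}\label{thm:exact}
Under $(A_K)$, Algorithm (FDET) stops almost surely, and its outcome has the same distribution as $(\tau,X_\tau)$.
\end{thm}
\begin{proof}
The array $\hat p$, and hence the horizon $T$, is drawn independently of the future of the walk. Given $T$, the end of the last cycle is a stopping time for the walk and its coins. By Propositions \ref{prop:last} and \ref{prop:hyp}, Step 3 generates this cycle with its exact law. Steps 1 and 2 are ordinary transitions. By the strong Markov property, the successive values of $y$ are distributed as the walk observed along a strictly increasing sequence of stopping times. The skipped points are all inner, so the final point of the walk is not missed. Proposition \ref{prop:walk} concludes the proof.
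\end{proof}

\subsection{Efficiency of the algorithm}
\begin{thm}\label{thm:cost}
There are constants $C=C(d,\Lambda)$ and $\gamma=\gamma(d)=O(d^3)$ such that, for all $K\ge1$, all $(a,b,D)$ satisfying $(A_K)$ and all $x_0\in D$,
\[
\E[\mathcal N_{\rm tot}]\le CK^\gamma.
\]
\end{thm}
\begin{proof}
Since $\beta_i(T)\le1/2$, each execution of Step 3 returns an irregular cycle with conditional probability at least $1/2$. By Proposition \ref{prop:irreg}, Step 3 is executed at most $CL^{d+1}$ times on average. Each execution has conditional average cost at most $CN^{O(d^2)}$, by Propositions \ref{prop:last} and \ref{prop:hyp}, and $N=\lceil CL^d\rceil$.

By Lemma \ref{lem:step}(iv), the average number of draws from non-inner points is at most $1/c_3$. A series of consecutive executions of Step 2 begins either at the start or after such a draw, and has average length at most $1/(1-\delta)$. These steps have bounded average cost, and Step 0 costs $L^{O(d)}$. It remains to recall that $L=K/\lambda$.
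\end{proof}

In particular the number of evaluations of the coefficients is polynomial, a statement which does not depend on the price given to real arithmetic. The exponent is certainly not optimal, but it cannot be independent of the dimension.

\begin{prop}\label{prop:lower}
Let $a=I$, let $D$ be the unit ball and $x_0=0$. There is $c=c(d)>0$ with the following property, for $K$ large. Any algorithm which generates $\tau$ exactly for every drift satisfying $(A_K)$, using only point evaluations of the drift and of its derivatives, makes on average at least $c(K/\log K)^d$ evaluations for one of these drifts.
\end{prop}
The proof is given in the Appendix.

\subsection{Modification of the algorithm for a finite horizon}
\begin{thm}\label{thm:horizon}
Under $(A_K)$, for every $t_*>0$, the pair $(\tau\wedge t_*,X_{\tau\wedge t_*})$ can be generated exactly at average cost at most $CK^\gamma$, where $C$ and $\gamma$ do not depend on $t_*$.
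\end{thm}
\begin{proof}
We work in the rescaled variables. The duration of a step is at most some constant $\Delta$. Let $t^-$ be the largest multiple of $h$ with $t^-+h\le t_*-\Delta$. For the walk without deadline, let $y^-$ be the first point which lies on $\partial D$ or whose rounded time exceeds $t^-$. The steps leading to $y^-$ are not affected by the deadline. So $y^-$ has the same law for the walk with deadline.

To generate $y^-$, run (FDET) with the horizon $T'=\min(T,(t^--t_c)/h)$ in Step 3. No skipped point is then equal to $y^-$. The last cycle is known point by point, so we can stop at $y^-$ and discard what follows. If $T'<T$ and the last cycle is regular, this cycle contains $y^-$. Hence the number of executions of Step 3 still has mean at most $CL^{d+1}$.

From $y^-$, continue step by step with the deadline $t_*$, using fresh random variables. Either the walk has already stopped, or the remaining time is at most $\Delta+2h$. By Lemma \ref{lem:step}(iv), the average number of further steps is bounded. The outcome has the required law by Proposition \ref{prop:walk}.
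\end{proof}

\subsection{Examples}
\begin{corollary}
Let $D$ be a bounded domain with $C^3$ boundary. Let $b\in C^2$ and $a=\sigma\sigma^\top\in C^3$ be bounded together with these derivatives, with $a$ uniformly elliptic. For $\varepsilon\in(0,1]$, the exit time and position of
\[
dX_t=b(X_t)\,dt+\sqrt\varepsilon\,\sigma(X_t)\,dB_t
\]
from $D$ can be generated exactly at average cost $O(\varepsilon^{-\gamma(d)})$, uniformly in the starting point.
\end{corollary}
\begin{proof}
The process $X_{t/\varepsilon}$ has drift $b/\varepsilon$ and diffusion matrix $a$. After a fixed change of scale, $(A_K)$ holds with $K=O(1/\varepsilon)$.
\end{proof}

The drift may have many wells, limit cycles or a chaotic attractor, and the exponent is the same in all cases. The Ornstein--Uhlenbeck example of \cite{HZ1}, with drift $-\mu_0x$ on $[-1,1]$, corresponds to $K=O(\mu_0)$. Its mean exit time is exponential in $\mu_0$, while the cost of (FDET) is polynomial.

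These are complexity results. The constants and the exponent produced by the proofs are far too large for a direct implementation, and we report no numerical experiments. The best possible exponent lies between $d$ and $O(d^3)$, and we do not know its value.

\section*{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:lower}]
Here $c$, $c_0$ and $C$ depend only on $d$. Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$. Put $m=4(d+1)$ and
\[
b_0(x)=-m\log K\,\chi(|x|)\,\frac x{|x|}.
\]
The radial part of the diffusion has scale density $S'(r)=r^{1-d}\exp(2m\log K\int_0^r\chi)$. Therefore
\[
\E\tau=2\int_0^1\!\!\int_0^r\frac{S'(r)}{S'(r')}\,dr'dr\le K^m.
\]
Moreover, from radius $\frac12$, the probability of reaching radius $1$ before radius $\frac14$ is at most $CK^{-m/4}=CK^{-d-1}$.

Let $\rho=m'(\log K)/K$, where $m'$ is a large constant. Choose $n\ge c\rho^{-d}$ disjoint balls $B_k=B(x_k,\rho)$ with $|x_k|\le\frac18$. Let $\chi_1$ be smooth with values in $[0,1]$, supported in $(\frac14,1)$ and equal to $1$ on $[\frac12,\frac34]$. Define
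\[
b_k(x)=b_0(x)-cK\,\chi_1\Big(\frac{|x-x_k|}\rho\Big)\frac{x-x_k}{|x-x_k|}.
\]
For $c$ small and $K$ large, all these drifts satisfy $(A_K)$.

Consider the diffusion with drift $b_k$. From any point of $\overline B(0,\frac14)$, it hits $B_k$ before leaving $B(0,\frac12)$ with probability at least $c\rho^d\ge cK^{-d}$, by the positivity of the killed heat kernel at time $1$. Comparing with the escape probability $CK^{-d-1}$, we see that it hits $B_k$ before $\tau$ with probability $1-O(1/K)$.

From now on radii are measured from $x_k$. By comparison with a Bessel process, the diffusion then reaches radius $\rho/4$ before radius $2\rho$ with probability at least $c$. By the scale function, from radius $\rho/4$ it reaches $\rho$ before $\rho/8$ with probability at most $CK^{-cm'}$. For $m'$ large, it therefore makes at least $K^{m+4}$ passages from radius $\rho/8$ to radius $\rho/4$ before leaving $B_k$, with probability tending to $1$. These passages are independent and Brownian, and each lasts at least $\rho^2$ with probability at least $c$. So $\P(\tau\ge K^{m+1})\ge c_0>0$ under $b_k$. Under $b_0$, this probability is at most $1/K$.

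Run the algorithm on $b_0$ and on $b_k$ with the same random numbers. The two runs coincide until an evaluation is made in $B_k$. Since the laws of their outcomes are at total variation distance at least $c_0/2$, the run on $b_0$ makes an evaluation in $B_k$ with probability at least $c_0/2$. Summing over the $n$ disjoint balls gives the result.
\end{proof}

\end{document}
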